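\documentclass{amsproc}

\usepackage{amsfonts,amsthm,amssymb,amsmath}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{JIProblem}{The Jacobi inversion problem}

\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem{exam}{Example}
\newtheorem{rem}{Remark}

\allowdisplaybreaks[4]

\newcommand{\Complex}{\mathbb{C}}
\newcommand{\Rational}{\mathbb{Q}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Wr}{Wr}
\newcommand{\Jac}{\mathfrak{J}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\mFr}{\mathfrak{m}}
\newcommand{\WFr}{\mathfrak{W}}
\newcommand{\SFr}{\mathfrak{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}

\title[Jacobi inversion with the minimal number of equations]
{Jacobi inversion on the whole Jacobian\\ with the minimal number of equations}
\author{Claude}
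\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Jacobi inversion problem in terms of Kleinian $\wp$ functions on an
arbitrary compact Riemann surface with a base point, and at every point of its
Jacobian, special divisors included. The divisor is defined, with multiplicities,
by $n$ equations given in closed form, where $n$ is the least positive non-gap at
the base point. The $n-1$ equations proposed by Bernatska and Leykin for
$(n,s)$-curves fail on a subvariety of codimension $n-2$, which we determine.
The number $n$ is optimal: on a very general $(n,s)$-curve, every system of $k<n$
equations whose coefficients are abelian functions fails in codimension at most
$k-1$, and this bound is attained.
\end{abstract}

\maketitle

\section{Introduction}
The Jacobi inversion problem asks for a divisor with a prescribed Abel image.
On a hyperelliptic curve the answer is classical, see \cite[Art.\;216]{baker}:
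the divisor is cut out by two polynomials whose coefficients are $\wp$ functions.
This solution was carried over to trigonal curves in \cite{bel00} by expanding
the Klein formula, which is available on all $(n,s)$-curves \cite{eel}.

For a general $(n,s)$-curve with $n\geqslant 3$, Bernatska and Leykin
\cite[Theorems 1, 2]{BL} proposed a system of $n-1$ equations for a non-special
divisor, and computed its coefficients for $n=3,4,5$; see also the survey
\cite{bern}. Points of the theta divisor were left aside there.

Inversion formulas on strata of the theta divisor were obtained for cyclic
$(n,s)$-curves in \cite{MP}, for telescopic curves in \cite{ayano}, and for curves
in Weierstrass normal form in \cite{KM}, the last with the help of Jorgenson's
formula \cite{jorg}; see also \cite{KMP}. These formulas give the coefficients of
one interpolating function of the divisor. In general such a function has further
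zeros.

Three questions remain: which equations define the divisor without exception,
what happens to them on the theta divisor, and how many equations are necessary.
Below we answer these questions. On any curve and for any point of the Jacobian,
we write down $n$ equations which define the reduced divisor, and we describe the
fibres of Abel's map in all degrees. Off the theta divisor we obtain the equations
by expanding the Klein formula, an idea taken from \cite{bel00,eel}, and on an
$(n,s)$-curve the first $n-1$ of them are equivalent to those of \cite{BL}.
On the theta divisor the $\wp$ functions are replaced by their Laurent
coefficients along a suitable arc.

The $n$-th equation cannot be dropped, and so \cite[Theorem 1]{BL} needs a
correction. Moreover, for every pair $(n,s)$ no other choice of $n-1$ equations,
of whatever weights and with whatever abelian coefficients, solves the problem on
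a very general $(n,s)$-curve. This is the hardest result of the paper.

The obstruction is a power of a divisor class in the Chow ring of the complement
of the theta divisor. Bounding the number of generators of a module by Chern
classes is a standard device; generic zero-cycles are used for this purpose in
\cite{gor}. On complete Jacobians and powers of curves, related cycles are known
to vanish beyond a gonality bound \cite{CvG,voisin}, and non-vanishing theorems
are found in \cite{ikeda,MY,SS}. We do not use these theorems. We degenerate the
curve and construct a topological cycle which avoids the theta divisor.

Section~2 fixes notation and recalls the classical facts we need. Section~3
contains the solution, and the exact locus where a truncated system fails.
Trigonal curves serve as an illustration in Section~4. The lower bound on the
number of equations is proved in Section~5.

\section{Preliminaries}
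\subsection{Curves and entire differentials}
Let $V$ be a compact Riemann surface of genus $g\geqslant 1$, with an arbitrary
base point $\infty$ and a canonical divisor $K$. Put
$V^\circ=V\setminus\{\infty\}$. Let $\WFr$ be the Weierstrass gap sequence at
$\infty$, and $n$ the least positive non-gap, so $2\leqslant n\leqslant g+1$.
We fix a function $x$, holomorphic on $V^\circ$, and a local parameter $\xi$ at
$\infty$ such that $x=\xi^{-n}$.

A meromorphic differential is called \emph{entire} if it is holomorphic on
$V^\circ$. It has \emph{weight} $w$ if its expansion begins with a non-zero
multiple of $\xi^{-w-1}\rmd\xi$. Weight $0$ does not occur, by the residue theorem.
We choose a basis of differentials of the first kind
\begin{equation*}
\rmd u_i=\sum_{j\geqslant 1}c_{j,i}\,\xi^{j-1}\rmd\xi
=\xi^{i-1}\big(1+O(\xi)\big)\rmd\xi,\qquad i\in\WFr .
\end{equation*}
For an effective divisor $D$ on $V^\circ$, let $\mathcal{I}(D)$ be the
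$\Complex[x]$-module of entire differentials which vanish on $D$, with
multiplicities.

\begin{defin}
A system $\eta_1=\dots=\eta_k=0$ of entire differentials \emph{defines} $D$ if
$D$ is the greatest common divisor of their divisors of zeros on $V^\circ$.
\end{defin}

\subsection{$(n,s)$-Curves}
For co-prime $2\leqslant n<s$, an $(n,s)$-curve is given by
\begin{equation}\label{nsCurve}
f(x,y;\lambda)\equiv -y^n+x^s+\sum \lambda_{ns-in-js}\,x^iy^j=0,
\end{equation}
where $0\leqslant i\leqslant s-2$, $0\leqslant j\leqslant n-2$ and $in+js<ns$.
We assume that this affine curve $V^\circ$ is smooth. Then
$g=\frac12(n-1)(s-1)$, and an entire differential of weight $w$ has the form
$\R\,\rmd x/\partial_yf$, where $\R$ is a polynomial in $x,y$ with a pole of order
$2g-1+w$ at $\infty$. This order is the Sat\={o} weight of $\R$. Thus, equations
in differentials are the same as the polynomial equations of \cite{BL}. As usual,
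we take $\rmd u_i=\M_{-i}\,\rmd x/\partial_yf$, where $\M_{-i}$ is the monomial of
Sat\={o} weight $2g-1-i$.

\subsection{Abel's map and the sigma function}
Let $\A(P)=\int_\infty^P\rmd u$ be Abel's map to the Jacobian $\Jac$, and
$\A(\xi)\in\Complex^g$ its expansion at infinity, $\A(0)=0$. Let $W_k\subset\Jac$
be the image of effective divisors of degree $k$, and $U=\Jac\setminus W_{g-1}$.

By $\sigma$ we denote any function
$\sigma(u)=e^{\varphi(u)}\theta(\omega^{-1}u+e_0)$. Here $\omega$ is the matrix of
$\mathfrak a$-periods, $\varphi$ is a polynomial of degree at most two, and $e_0$
is chosen so that $\sigma$ vanishes exactly on $W_{g-1}$. The sigma function of an
$(n,s)$-curve has this form. With $\partial_i=\partial/\partial u_i$ we put
\begin{equation*}
\zeta_i=\partial_i\log\sigma,\qquad
\wp_{i,j}=-\partial_j\zeta_i,\qquad
\wp_{i,j,k}=\partial_k\wp_{i,j},\quad\text{etc.}
\end{equation*}

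We use two classical facts. The first is Riemann's theorem. For an effective
divisor $D$ of degree $g$, we have $\A(D)\in U$ if and only if $D$ is non-special
and does not contain $\infty$. In this case $D$ is the divisor of zeros of
$P\mapsto\sigma(\A(D)-\A(P))$.

The second is Fay's form \cite[Corollary 2.12]{fay} of the Klein formula.
If $\sigma(v)\neq0$, $e=\omega^{-1}v+e_0$ and $z=\omega^{-1}(\A(Q)-\A(P))$, then
\begin{equation}\label{Fay}
\mathcal B(P,Q)-\sum_{i,j\in\WFr}\wp_{i,j}(v)\,\rmd u_i(P)\,\rmd u_j(Q)
=\frac{\theta(e+z)\,\theta(e-z)}{\theta(e)^2\,\mathcal E(P,Q)^2}.
\end{equation}
Here $\mathcal E$ is the prime form, and $\mathcal B$ is the normalized
fundamental bi-differential minus
$\sum(\partial_i\partial_j\varphi)\,\rmd u_i(P)\,\rmd u_j(Q)$.
Expansion in $\xi=\xi(Q)$,
\begin{equation*}
\mathcal B(P,Q)=\sum_{\ell\geqslant1}\rmd r_\ell(P)\,\xi^{\ell-1}\rmd\xi,
\end{equation*}
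produces entire differentials of the second kind
$\rmd r_\ell=(\ell\,\xi^{-\ell-1}+O(1))\,\rmd\xi$.

\subsection{The Jacobi inversion problem}
Given $u\in\Jac$, take the least $k$ such that $u\in W_k$, and an effective divisor
$D$ of degree $k$ with $\A(D)=u$. By minimality $h^0(D-\infty)=0$. Hence
$h^0(D)=1$, so $D$ is unique and lies in $V^\circ$. It is called the
\emph{reduced divisor} of $u$.

\begin{JIProblem}
Given any $u\in\Jac$, find a system of equations which defines the reduced divisor
of $u$.
\end{JIProblem}

\section{Solving the Jacobi inversion problem}
Put $\partial_{(j)}=\sum_{i\in\WFr}c_{j,i}\partial_i$, so that
$\partial_{(1)}=\partial_1$. For $\ell\geqslant1$ and $i\in\WFr$ let
\begin{equation}\label{Adef}
A_{\ell,i}=\ell\sum_{k_1+2k_2+\dots+\ell k_\ell=\ell}\
\prod_{j=1}^{\ell}\frac{1}{k_j!}\Big({-}\frac{\partial_{(j)}}{j}\Big)^{k_j}\zeta_i .
\end{equation}
This is a linear combination of $\wp$ functions with constant coefficients.
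If an index $(j)$ stands for the derivation $\partial_{(j)}$, then
\begin{gather*}
A_{1,i}=\wp_{1,i},\qquad A_{2,i}=\wp_{(2),i}-\wp_{1,1,i},\qquad
A_{3,i}=\wp_{(3),i}-\tfrac32\wp_{1,(2),i}+\tfrac12\wp_{1,1,1,i}.
\end{gather*}

\begin{theo}\label{T1}
Let $V$ be any curve, $u$ any point of its Jacobian, and $D$ the reduced divisor
of $u$. The least integer $m\geqslant0$ such that
$\sigma(u+m\A(\xi))\not\equiv0$ equals $g-\deg D$. Denote by $F^{[j]}(u)$ the
coefficient of $\xi^j$ in the Laurent series of $F(u+m\A(\xi))$, and put, for
$\ell\geqslant 1$,
\begin{equation}\label{Omega}
\Omega_\ell=\rmd r_\ell-\sum_{i\in\WFr}A_{\ell,i}^{[0]}(u)\,\rmd u_i,\qquad
\Omega_{-\ell}=-\sum_{i\in\WFr}\wp_{1,i}^{[-\ell-1]}(u)\,\rmd u_i .
\end{equation}
Let $\SFr$ be the set of $w\neq0$ such that $\Omega_w$ is non-zero and has
weight~$w$.
\begin{enumerate}
\item[(i)] The set $\SFr$ consists of all positive integers and $m$ negative ones.
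The differentials $\Omega_w$, $w\in\SFr$, form a basis of $\mathcal I(D)$ over
$\Complex$.
\item[(ii)] Let $w_1,\dots,w_n$ be the least elements of $\SFr$ in the $n$ residue
classes modulo $n$. Then $\Omega_{w_1},\dots,\Omega_{w_n}$ form a basis of
$\mathcal I(D)$ over $\Complex[x]$, and $D$ is defined by the system
\begin{equation}\label{System}
\Omega_{w_1}=\dots=\Omega_{w_n}=0 .
\end{equation}
In particular, if $\sigma(u)\neq0$, then $D$ is defined by
\begin{equation}\label{SystemU}
\Omega_\ell\equiv\rmd r_\ell-\sum_{i\in\WFr}A_{\ell,i}(u)\,\rmd u_i=0,
\qquad \ell=1,\dots,n.
\end{equation}
\item[(iii)] For any $d\geqslant 0$, the effective divisors of degree $d$ with Abel
image $\A(K)-u$ are exactly the divisors $(\eta)-D+(d-g-m+2)\infty$, where $\eta$ is
a non-zero linear combination of the $\Omega_w$ with $w\in\SFr$,
$w\leqslant d-g-m+1$.
\end{enumerate}
\end{theo}

Since $u$ is arbitrary, (iii) describes every fibre of Abel's map in every degree.

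\begin{theo}\label{T2}
Let $1\leqslant k\leqslant n-1$, and let $D$ be the reduced divisor of $u\in U$.
The first $k$ equations of \eqref{SystemU} fail to define $D$ if and only if
$u\in W_{g-k}-W_1$. These points form a non-empty irreducible subvariety of
codimension $k-1$ in $U$. For $k=n-1$, failure occurs if and only if $D$ contains
$n-1$ of the $n$ points of some fibre of $x$, counted with multiplicities.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{T1}]
First let $\sigma(u)\neq0$, so $m=0$. Put $v=u-\A(Q)$ in \eqref{Fay}, with $Q$ near
$\infty$. The factor $\theta(e+z)$ has the same zeros as $\sigma(u-\A(P))$. Hence
the left hand side of \eqref{Fay}, as a differential in $P$, vanishes on $D$ with
multiplicities, and so do its Taylor coefficients in $\xi=\xi(Q)$. Since
$\zeta_i(u-\A(\xi))=\exp\big({-}\sum_j\xi^j\partial_{(j)}/j\big)\zeta_i(u)$, we have
\begin{equation*}
\sum_{j\in\WFr}\wp_{i,j}\big(u-\A(\xi)\big)\rmd u_j(\xi)
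=\rmd\zeta_i\big(u-\A(\xi)\big)
=\sum_{\ell\geqslant1}A_{\ell,i}(u)\,\xi^{\ell-1}\rmd\xi .
\end{equation*}
Thus the Taylor coefficients are the $\Omega_\ell$, and
$\Omega_\ell\in\mathcal I(D)$ for all $\ell\geqslant1$.

Now let $u$ be arbitrary, and put $m=g-\deg D$. For $j<m$ we have
$u+j\A(\xi)\in W_{g-1}$, so $\sigma(u+j\A(\xi))\equiv0$. By the Riemann--Roch
theorem $h^0(K-D)=m$ and $h^0(K-D+2\infty)=m+1$. Choose a basis
$\eta_0,\dots,\eta_m$ of the latter space with weights
$1=b_0>0>b_1>\dots>b_m$ and $\eta_0=(\xi^{-2}+\cdots)\rmd\xi$. Let $\Wr_j(\xi)$ be
the Wronskian of the $m$ series $\eta_i/\rmd\xi$, $i\neq j$.

The Wronskian of $m$ series of distinct orders $a_i$ has order
$\sum a_i-\binom m2$, because its leading coefficient is a non-zero multiple of the
Vandermonde determinant of the $a_i$. Therefore $\Wr_0\not\equiv0$, and
$\Wr_j/\Wr_0$ has order exactly $b_j-1$. For $Q\neq\infty$ close to $\infty$ we get
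$h^0(K-D-mQ)=0$. So $D+mQ$ is a non-special divisor of degree $g$ on $V^\circ$, and
$\sigma(u+m\A(\xi))\neq0$. This proves the assertion on $m$.

By the case already treated, the differential
\begin{equation}\label{Moving}
\rmd r_\ell-\sum_{i\in\WFr}A_{\ell,i}\big(u+m\A(\xi)\big)\rmd u_i
\end{equation}
vanishes on $D+mQ$. Vanishing on $D$ is a linear condition independent of $\xi$.
Hence all Laurent coefficients of \eqref{Moving} belong to $\mathcal I(D)$.
The constant term is $\Omega_\ell$, which has weight $\ell$.

For $\ell=1$, the differential \eqref{Moving} is a combination of
$\eta_0,\dots,\eta_m$ with coefficient $1$ at $\eta_0$, and it vanishes to order
$m$ at $Q$. By Cramer's rule it equals
\begin{equation*}
\sum_{j=0}^m(-1)^j\,\frac{\Wr_j(\xi)}{\Wr_0(\xi)}\,\eta_j .
\end{equation*}
For $w<0$ its coefficient at $\xi^{w-1}$ is $\Omega_w$. So $\Omega_w$ is a
combination of those $\eta_j$ for which $b_j\leqslant w$, and $\eta_j$ does occur
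if $b_j=w$. Hence $\SFr=\{b_m,\dots,b_1\}\cup\{1,2,\dots\}$. This is the set of all
weights of elements of $\mathcal I(D)$. Any family in $\mathcal I(D)$ with exactly
one element of each of these weights is a basis over $\Complex$, and (i) follows.

The differentials $x^a\Omega_{w_j}$, $a\geqslant0$, form such a family too. Hence
the $\Omega_{w_j}$ are a basis over $\Complex[x]$. The linear system
$|K-D+N\infty|$ has no base points for large $N$, and so generators of
$\mathcal I(D)$ define $D$. This proves (ii).

Finally, by Abel's theorem, a divisor $E$ of degree $d$ has image $\A(K)-u$ if and
only if $E\sim K-D+(d-g-m+2)\infty$. So (iii) follows from (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By Theorem~\ref{T1}, the differentials $\Omega_1,\dots,\Omega_k$ form a basis of
$H^0(K-D+(k+1)\infty)$. They fail to define $D$ if and only if
$h^0(K-D-P+(k+1)\infty)=k$ for some $P\in V^\circ$. By the Riemann--Roch theorem
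this means $h^0(D+P-(k+1)\infty)>0$, that is, $u+\A(P)\in W_{g-k}$. The last
condition never holds for $P=\infty$, since $u\in U$. This proves the first claim.

The variety $W_{g-k}-W_1$ is an image of $V^{g-k+1}$. It has dimension $g-k+1$,
because the values of $\rmd u$ at $g-k+1\leqslant g$ general points are linearly
independent. We show that it meets $U$. Since $k<n$, we have
$h^0(K-k\infty)=g-k$. So a general effective divisor $E$ of degree $g-k$ satisfies
$h^0(E+k\infty)=1$. If $P$ is not in $E+k\infty$, then $h^0(E+k\infty-P)=0$, and
$\A(E)-\A(P)\in U$.

Let $k=n-1$. If $P+F$ is the fibre of $x$ through $P$, then $\A(F)=-\A(P)$.
Hence, for an effective $E$ of degree $g-k$, the equality $u=\A(E)-\A(P)$ is
equivalent to $D=E+F$.
\end{proof}

\begin{rem}
On an $(n,s)$-curve the polynomials $\R_{2g},\dots,\R_{2g+n-2}$ of \cite{BL},
multiplied by $\rmd x/\partial_yf$, span the same space as
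$\Omega_1,\dots,\Omega_{n-1}$. So the system of \cite[Theorem 1]{BL} defines $D$
exactly when $u\notin W_{g-n+1}-W_1$. The failure is not merely a matter of
multiplicities. These polynomials have degree at most $n-2$ in $y$, and if they
vanish at $n-1$ distinct points of a fibre of $x$, then they vanish on the whole
fibre.
\end{rem}

\begin{rem}\label{R:Last}
The residue theorem, applied to $x(Q)\mathcal B(P,Q)$ and to $x\,\rmd u_i$, gives
$\rmd r_n=-\rmd x$ and $\partial_{(n)}=0$. So on an $(n,s)$-curve the missing
equation is
\begin{equation}\label{LastEq}
\R_{2g+n-1}(x,y;u)\equiv-\partial_yf-\sum_{i\in\WFr}A_{n,i}(u)\,\M_{-i}=0 .
\end{equation}
\end{rem}

\begin{exam}[\textbf{Hyperelliptic curves}]
For $n=2$, equation \eqref{LastEq} reads
$2y+\sum_{i=1}^g\wp_{1,1,2i-1}(u)\,x^{g-i}=0$. This is the second classical
equation, and so hyperelliptic curves need no separate treatment.

Let $g=2$ and $u=\A(a,b)$, so $m=1$. At the point $u+\A(\xi)$ the classical
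formulas give $\wp_{1,1}=\xi^{-2}+a$ and $\wp_{1,3}=-a\xi^{-2}$. Here
$\SFr=\{-1,1,2,\dots\}$, and \eqref{System} consists of
\begin{equation*}
\Omega_{-1}=-(x-a)\frac{\rmd x}{\partial_yf}=0,\qquad
\Omega_2=2(y-b)\frac{\rmd x}{\partial_yf}=0 .
\end{equation*}
\end{exam}

\section{Jacobi inversion problem on trigonal curves}
We treat $(3,3\mFr+1)$- and $(3,3\mFr+2)$-curves together, putting $\lambda_1=0$
for the former.

\begin{theo}[Trigonal curves]\label{T3}
For every $u\in U$, the reduced divisor of $u$ is defined by the equations
$\R_{2g}=\R_{2g+1}=0$ of \cite[Theorems 3, 4]{BL} together with
\begin{equation*}
\R_{2g+2}\equiv-\partial_yf+\sum_{i\in\WFr}\big(\tfrac32\wp_{1,2,i}(u)
-\tfrac12\lambda_1\wp_{1,1,i}(u)-\tfrac12\wp_{1,1,1,i}(u)\big)\M_{-i}=0 .
\end{equation*}
\end{theo}

\begin{proof}
We have $\rmd u_1=(1-\frac13\lambda_1\xi+O(\xi^2))\rmd\xi$. Hence
$\partial_{(2)}=\partial_2-\frac13\lambda_1\partial_1$, while $\partial_{(3)}=0$
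by Remark~\ref{R:Last}. Substitute these into $A_{3,i}$ in \eqref{LastEq}, and
apply Theorem~\ref{T1}.
\end{proof}

\subsection{Example: $(3,4)$-Curve}
Let $(a,b_1)$, $(a,b_2)$, $(a,b_3)$ be distinct points of the curve, and
$D=(a,b_1)+(a,b_2)+(a',b')$ with $a'\neq a$. The points of $D$ are not collinear,
so $D$ is non-special. Here
\begin{equation*}
\R_6=(x-a)(x-a'),\qquad \R_7=2(x-a)(y-b').
\end{equation*}
These polynomials have four common zeros on the curve, and three different
non-special divisors share them. The polynomial $\R_8$ equals $3(y-b_1)(y-b_2)$ on
the line $x=a$, and singles out $D$.

\subsection{Example: A point of the theta divisor}
Let $\sigma(u)=0$ and $\partial_1\sigma(u)\neq0$. Then $m=1$, and
$\Omega_{-1}=-\sum_i(\partial_i\sigma/\partial_1\sigma)(u)\,\rmd u_i$ is the
differential from \cite{jorg}. It has $2g-2$ zeros. On a trigonal curve the $g-1$
points of $D$ are selected among them by $\Omega_1=\Omega_3=0$.

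\section{The minimal number of equations}
An \emph{abelian system} of $k$ equations is a system $F_1=\dots=F_k=0$, where each
$F_j$ is a finite linear combination of entire differentials whose coefficients
are abelian functions holomorphic on $U$. No bound is imposed on the weights of the
differentials, or on the pole orders of the coefficients. The \emph{exceptional
set} of the system consists of those $u\in U$ at which it does not define the
reduced divisor of~$u$. The exceptional set of \eqref{SystemU} is empty.

\begin{theo}[$(n,s)$-Curves]\label{T4}
Let $V$ be an $(n,s)$-curve whose parameters $\lambda$ are algebraically
independent over $\Rational$, and let $1\leqslant k\leqslant n-1$. Then the
exceptional set of every abelian system of $k$ equations has dimension at least
$g-k+1$. In particular, the least number of equations which solve the Jacobi
inversion problem on $U$ is exactly $n$.
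\end{theo}

\begin{theo}[Arbitrary $g$ and $n$]\label{T5}
For any $g\geqslant1$ and $2\leqslant n\leqslant g+1$ there exists a curve of genus
$g$, with least positive non-gap $n$ at the base point, for which the conclusion of
Theorem~\ref{T4} holds.
\end{theo}

By Theorem~\ref{T2}, the bound $g-k+1$ is attained for every $k$.

\subsection{An obstruction}
Chow groups and cohomology are taken with rational coefficients. Through
$L=\mathcal O(D-\infty)$ we identify $U$ with the variety of line bundles of degree
$g-1$ without sections. For a second marked point $q\in V$, let $\mathcal L$ be the
line bundle on $U$ with the fibre $L_q\otimes L_\infty^{-1}$ at $L$, and put
\begin{equation*}
\gamma=c_1(\mathcal L).
\end{equation*}
The universal divisor $\mathcal D\subset V\times U$ is disjoint from
$\infty\times U$, and so $\mathcal L\cong\mathcal O(\mathcal D)|_{q\times U}$.

\begin{lem}\label{L:Obs}
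If $\gamma^k\neq0$ in $\CH^k(U)$ for some $q\in V^\circ$, then the exceptional set
of every abelian system of $k$ equations has dimension at least $g-k+1$.
\end{lem}

\begin{proof}
If some $F_j$ does not vanish on $\mathcal D$, the exceptional set is dense.
Otherwise the $F_j$ are algebraic sections of $\mathcal N=\mathcal O(K-\mathcal D)$
over $V^\circ\times U$, and the exceptional set is the projection of their common
zero scheme. Each component of this scheme has dimension at least $g-k+1$.

Suppose that the projection is empty or has dimension at most $g-k$. Then each
component has the form $V^\circ\times C$ with $\dim C=g-k$. So the zero scheme has
the expected codimension, and represents $c_1(\mathcal N)^k$ on $V^\circ\times U$,
see \cite[Proposition 14.1]{fulton}. Hence on $V\times U$
\begin{equation*}
c_1(\mathcal N)^k=V\times\beta+\infty\times\beta',\qquad
\beta\in\CH^k(U),\quad\beta'\in\CH^{k-1}(U).
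\end{equation*}
On $\infty\times U$ both $\mathcal N$ and the normal bundle are trivial, so
restriction to it gives $\beta=0$. Restriction to $q\times U$ then gives
$(-\gamma)^k=0$, a contradiction.
\end{proof}

We will use the following standard principle \cite[Appendix to Lecture 1]{bloch}.

\smallskip
(S) \emph{Let $\U\to S$ be a smooth morphism to a smooth irreducible variety, and
$\beta$ a class in $\CH^k(\U)$, all defined over a countable field
$\Bbbk\subset\Complex$. If $\beta$ vanishes on the fibre over a $\Bbbk$-generic
complex point of $S$, then it vanishes over a dense Zariski open subset of $S$.}
\smallskip

The pair $(U,\gamma)$ extends to reducible curves. Let smooth curves $Y$ and $Z$
meet at a single node $c$, and let $\infty\in Y$. Take $c$ as the base point of $Z$.
Define $U$ as the variety of line bundles $L$ on $Y\cup Z$ of bidegree
$(g_Y-1,g_Z)$ without sections. In the exact sequence
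$0\to L|_Z(-c)\to L\to L|_Y\to0$ all terms have Euler characteristic zero. So
$L\in U$ if and only if $L|_Y\in U_Y$ and $L|_Z(-c)\in U_Z$. If $q\in Z$, then
$L_q\otimes L_\infty^{-1}=(L_c\otimes L_\infty^{-1})\otimes(L_q\otimes L_c^{-1})$,
and we obtain
\begin{equation}\label{Split}
U=U_Y\times U_Z,\qquad \gamma=\gamma_Y+\gamma_Z,
\end{equation}
where $Y$ is marked by $(\infty,c)$ and $Z$ by $(c,q)$. If $q\in Y$, then $\gamma$
is the pull-back of the class of $(Y,\infty,q)$. By induction, \eqref{Split}
extends to chains of curves.

Consider a family of such curves and their smoothings, with sections through all
components. The varieties $U$ form an open subset $\U$ of a translate of the
relative Jacobian, which is smooth over the base and carries a universal bundle
\cite[Chapters 8, 9]{BLR}. Thus $\gamma$ is defined on $\U$. Over the locus of
reducible curves, \eqref{Split} holds up to a line bundle on that locus. Such a
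bundle is trivial if the locus is Zariski open in an affine space.

\subsection{A degeneration of $(n,s)$-curves}
Let $S_{n,s}$ be the variety of polynomials
\begin{equation}\label{fGen}
f=-y^n+x^s+\sum_{0<in+js<ns}a_{ij}x^iy^j
\end{equation}
which define smooth affine curves. We mark these curves by $\infty$ and $q=(0,0)$.
The rational case $(n,s)=(1,2)$, where $U$ is a point, is allowed. For
$n\geqslant2$ put
\begin{equation*}
(n',s')=\begin{cases}(n,\,n+1),& s>n+1,\\ (n-1,\,n),& s=n+1,\end{cases}
\qquad\quad \nu(i,j)=in'+js'-n's'.
\end{equation*}
Let $f_+$ be the sum of the terms of $f$ with $\nu\geqslant0$, and $f_-$ the sum of
those with $\nu\leqslant0$. They share two terms, which we write as
$ax^{s'}-by^{n'}$.

Let $S_+$ be the set of polynomials $f_+$ with $ab\neq0$ such that the curve
$f_+=0$ is smooth outside the origin. It is non-empty: for $s>n+1$ it contains
$-y^n+x^s+x^{n+1}$, and for $s=n+1$ see Lemma~\ref{L:Torus}. Let $Y$ be the complete
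normalization of this curve, and $c$ its only point over the origin. We denote by
$(\U_Y,\gamma_Y)$ the resulting family over $S_+$, and by $(\U_Z,\gamma_Z)$ the
family over $S_{n',s'}$.

\begin{lem}\label{L:Deg}
If $\gamma^k$ vanishes in cohomology over a dense Zariski open subset of $S_{n,s}$,
then $(\gamma_Y+\gamma_Z)^k$ vanishes in the cohomology of $\U_Y\times\U_Z$ over a
dense Zariski open subset of $S_+\times S_{n',s'}$.
\end{lem}

\begin{proof}
We use the usual stable reduction of a cusp, cf.\ \cite{hassett}. For any $f$ of
the form \eqref{fGen} with $ab\neq0$, put
\begin{equation*}
f_t=f_++\sum_{\nu(i,j)<0}a_{ij}\,t^{-\nu(i,j)}x^iy^j .
\end{equation*}
Complete each curve $f_t=0$ by its smooth point at infinity, and blow up
$x=y=t=0$ with weights $(n',s',1)$. Since $ab\neq0$, the exceptional curve $Z$ is
covered by two charts.

In the first chart $x=t^{n'}x_1$, $y=t^{s'}y_1$, and the equation becomes
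$f_-(x_1,y_1)+O(t)=0$. For the second chart choose integers $h,h'$ with
$n'h+s'h'=1$, and put $x=z^{n'}\tau^{-h'}$, $y=z^{s'}\tau^{h}$, $t=zz'$, where
$\tau\neq0$. The equation becomes $a-b\tau+O(z,z')=0$. It determines $\tau$ near
$z=z'=0$, and there the family has the form $zz'=t$.

So we have a proper flat family. If $f_+\in S_+$ and the curve $f_-=0$ is smooth,
the fibre at $t=0$ is $Y\cup Z$, where $Z$ is the curve $f_-=0$, attached to
$c\in Y$ at its point at infinity, and $q$ is the origin on $Z$. We restrict the
family to the open set of pairs $(f,t)$ whose fibres have no singularity other
than this node. Rescaling $x_1$, $y_1$ and $f_-$ by Laurent monomials in $a,b$
brings $f_-$ to the form \eqref{fGen} with exponents $(n',s')$. Thus the locus
$t=0$ is identified with $S_+\times S_{n',s'}$. It is open in an affine space, and
over it $\U=\U_Y\times\U_Z$ and $\gamma=\gamma_Y+\gamma_Z$ by \eqref{Split}.

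By assumption $\gamma^k$ vanishes over $\{tH\neq0\}$, for some polynomial $H(f,t)$
not divisible by $t$. The function $t$ is a submersion on $\U|_{H\neq0}$. So every
compact cycle in its fibre $t=0$ can be moved, inside $\U|_{H\neq0}$, to a nearby
fibre. Hence $\gamma^k$ is zero on every such cycle, and vanishes over
$\{t=0,\,H\neq0\}$.
\end{proof}

For $s=n+1$ the monomials with $\nu\geqslant0$ are $x^{n+1}$, $y^{n-1}$ and those of
degree $n$. Thus
\begin{equation*}
f_+=x^{n+1}-x^n\,\Pi(y/x)+\epsilon\,y^{n-1},
\end{equation*}
where $\Pi$ is a monic polynomial of degree $n$. The next lemma detects $\gamma_Y$
over a small torus. In the language of \cite{GG}, it exhibits a singularity of the
normal function $\A(c)$.

\begin{lem}\label{L:Torus}
Let $s=n+1$, and let $G$ be a monic polynomial of degree $n-1$ with distinct
non-zero roots. Put $\Pi(v)=(v-r)G(v)$. If $\rho>0$ is small, and $\rho'>0$ is small
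enough depending on $\rho$, then the torus $T=\{|r|=\rho,\ |\epsilon|=\rho'\}$ lies
in $S_+$, and $\gamma_Y\neq0$ in $H^2(\U_Y|_T)$.
\end{lem}

\begin{proof}
With $v=y/x$ the curve $Y$ becomes
\begin{equation*}
x\big(\Pi(v)-x\big)=\epsilon\,v^{n-1},
\end{equation*}
a double cover of the $v$-line with discriminant $\Pi^2-4\epsilon v^{n-1}$. Let
$r_1=r$, let $r_2,\dots,r_n$ be the roots of $G$, and let $\Delta_i$ be the disc
$|v-r_i|<\rho/2$. By Rouch\'e's theorem, each of the factors
$\Pi\pm2(\epsilon v^{n-1})^{1/2}$ has one zero in $\Delta_i$. So the discriminant
has two simple zeros in each disc, and the double cover is smooth of genus $n-1$.
On the line $x=0$ the plane curve has, apart from the origin, only the smooth point
$y=\epsilon$. Hence $T\subset S_+$.

Outside the discs the cover splits into two sheets $Y_+$ and $Y_-$, on which
\begin{equation}\label{Sheets}
x=\Pi(v)\,(1+o(1))\qquad\text{and}\qquad
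x=\frac{\epsilon\,v^{n-1}}{\Pi(v)}\,(1+o(1)),
\end{equation}
respectively, uniformly as $\rho'\to0$. The point $\infty$ lies on $Y_+$ over
$v=\infty$. Its conjugate $\infty'$, and the point $c$ over $v=0$, lie on $Y_-$.

Let $\mathcal Y$ be the total space of the curves over $T$, and $\mathcal Y^*$ the
complement of the sections $\infty$ and $c$. We claim that the class $\alpha$ of a
small positive loop around $c$ is zero in $H_1(\mathcal Y^*)$.

The part of $Y$ over $\overline\Delta_i$ is an annulus on which $x\neq0$. Let
$\delta_i$ be the lift of $\partial\Delta_i$ to $Y_+$. By \eqref{Sheets}, $x$ winds
once along $\delta_i$. Therefore the union $N_i\subset\mathcal Y^*$ of these annuli
over $T$ is homotopy equivalent to a three-dimensional torus, and the class of a
loop in $N_i$ is determined by the winding numbers of $r$, $\epsilon$ and $x$.
We read these numbers from \eqref{Sheets}.

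(a) The lift of $\partial\Delta_i$ to $Y_-$ has class $-\delta_i$. The sheet $Y_-$
is a sphere with $n$ holes, which contains $c$ and not $\infty$. Hence
$\alpha=\delta_1+\dots+\delta_n$.

(b) Let $\epsilon$ turn once, with $r$ and $v\neq0,\infty$ fixed. This gives loops
$e_\pm$ on the two sheets, whose classes do not depend on $v$. Taking
$v\in\partial\Delta_i$, we find $e_--e_+=\delta_i$. So all $\delta_i$ are equal to
one class $\delta$, and $\alpha=n\delta$.

(c) Let $r$ turn once, with $\epsilon$ and $v$ fixed, $2\rho\leqslant|v|<\infty$.
This gives loops $l_\pm$, whose classes do not depend on $v$. For
$v\in\partial\Delta_2$ the function $x$ has winding number zero along both. Hence
$l_+=l_-$.

(d) Let $r$ turn once, with $\epsilon$ fixed and $v=\mu r$, where
$\frac32\leqslant\mu\leqslant2$. This gives loops $l'_\pm$, whose classes do not
depend on $\mu$. For $\mu=2$ the loop $l'_\pm$ is homologous to the sum of $l_\pm$
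and the lift of the circle $|v|=2\rho$, which encloses $\Delta_1$ and $v=0$. So
$l'_+=l_++\delta$ and $l'_-=l_-+\alpha-\delta$. For $\mu=\frac32$ both loops lie in
$N_1$, and $x$ winds once along $l'_+$ and $n-2$ times along $l'_-$. Together with
(c) this gives $\alpha-2\delta=(n-3)\delta$, that is, $\alpha=(n-1)\delta$.

By (b) and (d), $\delta=0$ and $\alpha=0$. A chain bounded by the loop around $c$,
closed up by a small disc, is a $2$-cycle in $\mathcal Y\setminus\infty$ whose
intersection number with the section $c$ is $\pm1$. Thus
$c_1(\mathcal O(c))\neq0$ on $\mathcal Y\setminus\infty$.

For $P\neq\infty$ the divisor $P+(n-2)\infty'$ has degree $g_Y$, and contains
neither $\infty$ nor a fibre of $v$. So it defines a point of $U_Y$. We obtain a
map $\mathcal Y\setminus\infty\to\U_Y|_T$, under which $\mathcal L$ pulls back to
$\mathcal O(c)$, up to an algebraic line bundle on $S_+$. The latter is trivial, and
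the lemma follows.
\end{proof}

\begin{lem}\label{L:Main}
The class $\gamma^{n-1}$ is non-zero in $H^{2n-2}(\U|_{S'})$ for every dense Zariski
open subset $S'\subset S_{n,s}$.
\end{lem}

\begin{proof}
We use induction on $n+s$; the case $(1,2)$ is trivial. Suppose that the assertion
fails for $(n,s)$. By Lemma~\ref{L:Deg}, $(\gamma_Y+\gamma_Z)^{n-1}$ vanishes over
$\{H\neq0\}$, for some non-zero polynomial $H(f_+,f')$ on $S_+\times S_{n',s'}$.

If $s>n+1$, fix $f_+$ with $H(f_+,\cdot)\not\equiv0$. Then $\gamma_Z^{n-1}$ vanishes
over a dense open subset of $S_{n,n+1}$, contrary to the induction hypothesis.

Let $s=n+1$. After the substitution $\Pi=(v-r)G$ the polynomial $H$ remains
non-zero, and we write
\begin{equation}\label{Hexp}
H=\epsilon^i\big(r^jH_0(G,f')+O(r^{j+1})\big)+O(\epsilon^{i+1}),
\qquad H_0\not\equiv0 .
\end{equation}
Fix $G$ with distinct non-zero roots such that $H_0(G,\cdot)\not\equiv0$. By
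induction, there is a compact cycle $C_Z$ in $\U_Z$, lying over
$\{H_0(G,\cdot)\neq0\}$, with $\langle\gamma_Z^{n-2},C_Z\rangle\neq0$. Choose first
$\rho$ and then $\rho'$ small. By \eqref{Hexp} and compactness, $H$ has no zeros on
the product of $T$ and the projection of $C_Z$. By Lemma~\ref{L:Torus}, there is a
cycle $C_Y$ in $\U_Y|_T$ with $\langle\gamma_Y,C_Y\rangle\neq0$. Then
$C_Y\times C_Z$ lies over $\{H\neq0\}$, and
\begin{equation*}
\big\langle(\gamma_Y+\gamma_Z)^{n-1},\,C_Y\times C_Z\big\rangle
=(n-1)\,\langle\gamma_Y,C_Y\rangle\,\langle\gamma_Z^{n-2},C_Z\rangle\neq0 .
\end{equation*}
This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{T4} ($(n,s)$-Curves)}
Let $S$ be the variety of pairs $(\lambda,q)$, where the curve \eqref{nsCurve} is
smooth and $q\in V^\circ$. It is smooth, irreducible and defined over $\Rational$,
and so is the family $(\U,\gamma)$ over it. A substitution $y\mapsto y+p(x)$, where
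$\deg p<s/n$, followed by a shift of $x$, brings \eqref{fGen} to the form
\eqref{nsCurve}. This gives a surjective morphism $S_{n,s}\to S$, and the family
over $S_{n,s}$ is the pull-back of the family over~$S$.

On the given curve choose $q$ with $x(q)$ transcendental over $\Rational(\lambda)$.
Then $(\lambda,q)$ is a $\Rational$-generic point of $S$. If $\gamma^{n-1}$ were
zero in $\CH^{n-1}(U)$, then by (S) it would vanish over a dense open subset of $S$.
Hence it would vanish in cohomology over a dense open subset of $S_{n,s}$, contrary
to Lemma~\ref{L:Main}. So $\gamma^k\neq0$ for all $k\leqslant n-1$, and
Lemma~\ref{L:Obs} applies. \qed

\subsection{Proof of Theorem~\ref{T5} (Arbitrary $g$ and $n$)}
It suffices to find a smooth marked curve of genus $g$ with
$h^0(n\infty)\geqslant2$ and $\gamma^{n-1}\neq0$ in $\CH^{n-1}(U)$. Indeed,
Lemma~\ref{L:Obs} then gives the required bound, and together with
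Theorem~\ref{T1} it excludes a positive non-gap less than $n$.

If $\gamma^{n-1}\neq0$ on the special fibre of a one-parameter smoothing, then the
same is true on some smooth fibre. Otherwise, by (S), $\gamma^{n-1}$ is supported on
finitely many fibres of $\U$, and such a class restricts to zero on every fibre.
The sections needed to define $\U$ exist after an \'etale base change.

Let $g=n-1$, so that $h^0(n\infty)\geqslant2$ holds automatically. Take elliptic
curves $E_1,\dots,E_g$ with distinct points $p_i,q_i\in E_i$. Glue $q_i$ to
$p_{i+1}$, and put $\infty=p_1$, $q=q_g$. By \eqref{Split},
$U=\prod(E_i\setminus p_i)$ and $\gamma^g=g!\,[(q_1,\dots,q_g)]$. If this class were
zero for all choices of the $q_i$, then $\CH_0(\prod E_i)$ would be supported on a
divisor. By the theorem of Bloch and Srinivas \cite{BS}, this is impossible for a
smooth projective variety with a non-zero holomorphic form of top degree. A
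smoothing of a suitable chain gives the required curve.

Now we pass from $g$ to $g+1$. Let $(V,\infty,q)$ be as required. The function $x$
has total ramification $2g+2n-2>2(n-1)$, so it has a ramification point
$c\neq\infty,q$, of index $e\geqslant2$. Attach an elliptic curve $E$ to $V$ at $c$.
On $U_V\times U_E$ the class $\gamma^{n-1}$ is pulled back from $U_V$, and so it is
non-zero.

Map $E$ to a second projective line by a function whose only pole, of order $e$, is
at the node. At the other points of the fibre of $x$ through $c$ attach rational
curves, mapped to this line with matching total ramification. We obtain an
admissible cover of degree $n$. It can be smoothed with its branching away from the
nodes preserved, see \cite[\S\,4]{HM} and \cite{ACV}. After contracting the rational
tails we get a smoothing of $V\cup E$ with $h^0(n\infty)\geqslant2$ on all smooth
fibres. One of these fibres is the required curve of genus $g+1$. \qed

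\section{Conclusions}
Theorem~\ref{T1} solves the Jacobi inversion problem on every curve and at every
point of the Jacobian, by $n$ equations with the explicit coefficients
\eqref{Adef}, \eqref{Omega}. Theorem~\ref{T2} finds where the first $k<n$ equations
fail, and Theorem~\ref{T3} completes the known trigonal systems.
Theorems~\ref{T4} and \ref{T5} show that no abelian system of $k<n$ equations has an
exceptional set of smaller dimension. So the number $n$ is optimal for every pair
$(n,s)$ and for every pair $(g,n)$. On $(n,s)$-curves the lower bound is proved for
algebraically independent parameters, which excludes any shorter formula valid for
the whole family. We do not decide whether fewer equations can suffice for special
values of~$\lambda$.

\end{document}
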